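\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist{itemsep=0pt}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\pca}{\mathcal{A}}
\newcommand{\kone}{\mathcal{K}_1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\const}{\mathsf{const}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\tup}{\mathsf{tup}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
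\newcommand{\Few}{\mathrm{Few}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\KP}{\mathrm{KP}}

\title{The PER models of polymorphism are not parametric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the interpretation of polymorphic types by partial
equivalence relations. We show that this interpretation violates Reynolds'
parametricity over every non-trivial partial combinatory algebra.

\subsection{Context}

\subsubsection{Polymorphism}

System~F~\cite{girard} is the $\lambda$-calculus whose types are built from
variables by $\to$ and $\forall$. A program of type $\forall X.T$ is supposed to
`do the same thing' at all types $X$. Reynolds~\cite{reynolds} made this precise
by letting types act on \emph{relations}, and by asking polymorphic programs to
preserve all of them. This principle is called \emph{parametricity}. It underlies
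representation independence for abstract data types and Wadler's free
theorems~\cite{wadler}.

Closed terms always preserve relations. A model, however, contains more than the
denotations of terms, and it is called parametric if all its elements do.

\subsubsection{The realizability approach}

Realizability gives a second meaning to `doing the same thing'. In the \emph{PER
model}~\cite{girard,troelstra}, types are partial equivalence relations on the
natural numbers and $\forall$ is intersection, so that a polymorphic function is
a single code which works at every type. The construction applies to any partial
combinatory algebra (pca) in place of Kleene's algebra $\kone$. Categorically it
is explained by the small complete category of modest sets~\cite{hyland}.

Bainbridge, Freyd, Scedrov and Scott~\cite{bfss} obtained a parametric model
from the PER model by removing from each intersection the codes that fail to
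preserve relations.

\subsection{Motivation}

\subsubsection{Questions}

\begin{enumerate}
\item Does the construction of~\cite{bfss} remove anything? In other words, is
the PER model parametric as it stands? The question is as old as that
construction. To my knowledge it has remained open for $\kone$, and for the other
standard pcas.
\item Parametricity can be postulated for relations of any arity, the binary
version being the one axiomatized by Plotkin and Abadi~\cite{pa}. Does the arity
matter?
\end{enumerate}

\subsubsection{Approach}

\paragraph{Realizers as primes.}
Our argument has a parallel in the view of realizability developed in Frey's
thesis~\cite{frey}, which builds on Hofstra~\cite{hofstra}. A realizability
tripos arises from its singleton-valued predicates by freely adding existential
quantification. The singletons are \emph{$\exists$-prime}: if one of them
entails an existential statement, then witnesses can be chosen in such a way that
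it entails the chosen instances, by a single realizer. Frey uses primality to
recognize realizability triposes. A similar property tells realizers from relations.

Consider the formula
\begin{equation}\label{eq:idea}
\forall Y.\;Y\vee(Y\to X).
\end{equation}
A realizer selects one side for all $Y$ at once. Taking $Y$ empty shows that it
selects the right side, and taking $Y$ inhabited then produces an element of
$X$. Relations behave differently. If a relation on $Y$ is inhabited, there are
related elements on the left side. If it is empty, there are related elements on
the right side as soon as the types put for $X$ are inhabited, \emph{even if the
relation on $X$ is empty}.

\paragraph{Hiding a disjunction.}
This is not yet a counterexample, since elements on different sides of a sum type
are different. We need a type whose equality forgets the side while its codes
remember it. We take tuples of $n$ delayed values, of which a few are allowed to
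be garbage, and hide by an existential type which ones they are. Such a tuple can
be changed one entry at a time, so all of them are identified. Nevertheless most
entries of a given code are correct.

\paragraph{In this work.}
We answer the first question negatively for all non-trivial pcas and all arities.
We answer the second one by showing that parametricity for the arities $1,\dots,k$
does not imply parametricity for arity $k+1$.

\subsection{Overview}

Section~\ref{sec:per} recalls the PER model and its parametric variants.
Section~\ref{sec:ballots} introduces the types of tuples just described, which we
call \emph{ballot types}, and gives the primality argument. The main results are
in Section~\ref{sec:failure}. They are:
\begin{itemize}
\item For every $k\geq1$ there is a closed type which is inhabited in the PER
model over every non-trivial pca, but has no $k$ related elements
(Theorem~\ref{theo:main}). Consequently the equational theories of the PER model
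and of the model of~\cite{bfss} are incomparable (Corollary~\ref{cor:theories}).
\item Over $\kone$ there is a polymorphic function with Boolean values that
decides, from related inputs, whether its type argument is empty
(Theorem~\ref{theo:test}). It also refutes parametricity for the relations of the
internal logic of the effective topos (Theorem~\ref{theo:internal}).
\item For every $k\geq1$ there is a model which is parametric for all arities up
to $k$ and for no larger one. The model of~\cite{bfss} is not parametric for
ternary relations (Theorem~\ref{theo:arities}).
\end{itemize}
The appendix contains a standard verification and some questions that remain.

\subsection{Related work}

Earlier work on the first question falls into two groups.
\begin{itemize}
\item On the positive side, Freyd~\cite{freyd} showed that the polymorphic type
of natural numbers is standard in the PER model over $\kone$. Hyland, Robinson and
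Rosolini~\cite{hrr} extended this to the encodings of algebraic types. Freyd,
Robinson and Rosolini~\cite{frr} studied dinaturality, which is a consequence of
parametricity.
\item On the negative side, Rummelhoff~\cite{rummelhoff} constructed a particular
pca over which the polymorphic natural numbers are not standard, so that the
corresponding model is not parametric. This is the closest result to ours that I
know. Its method does not apply to $\kone$, because of the positive results above.
\end{itemize}
For the logic of the model of~\cite{bfss} we refer to~\cite{pa,bm}. I know of no
earlier model separating the arities.

Several ingredients are borrowed. That a realizer of~\eqref{eq:idea} cannot change
sides is an instance of Troelstra's uniformity principle~\cite{troelstra}, and the
formula itself is familiar from the modalized Heyting calculus~\cite{esakia}.
Tolerating $m$ errors among $n$ alternatives is the idea behind some of the local
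operators of Lee and van Oosten~\cite{lvo}. Running guarded computations in
parallel is the method behind Ceitin's realizable formula (see~\cite{plisko}). The
diagonalization in Theorem~\ref{theo:test} is the usual argument against the
realizability of independence of premises. From~\cite{frey} we take the terminology of
primality. Our proofs do not depend on its theorems.

\subsection{Conventions}

We reason classically. Throughout, $\pca$ is a pca with more than one element.
We use the following standard facts, for which see~\cite{vanoosten}. For every
applicative term $t$ in the variables $x_1,\dots,x_n$ there is an element
$\lambda x_1\dots x_n.t$ of $\pca$. Its application to fewer than $n$ arguments is
always defined, and its application to $a_1,\dots,a_n$ equals
$t[a_1,\dots,a_n]$ whenever the latter is defined. There are pairwise distinct
numerals $0,1,2,\dots$, and tuples $\langle a_1,\dots,a_n\rangle$ with projections
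$\mathsf{p}_i$. We put
\[
\const=\true=\lambda xy.x,\qquad\false=\lambda xy.y,
\]
and we fix an arbitrary element $\star\in\pca$. A statement about the value of a
term includes the assertion that the term is defined. Superscripts always index the
components of a relation.

\section{Partial equivalence relations}\label{sec:per}

\subsection{Definitions}

\begin{definition}
\begin{enumerate}
\item A \emph{PER} $A$ is a symmetric and transitive relation $\sim_A$ on $\pca$.
Its \emph{domain} is $\abs{A}=\{a\mid a\sim_Aa\}$. We write $\zero$ for the empty
PER, and $\one$ for the PER in which all elements of $\pca$ are equivalent.
\item The PER $A\to B$ is given by: $f\sim f'$ iff $fa\sim_Bf'a'$ for all
$a\sim_Aa'$.
\item For $k\geq1$, a \emph{$k$-ary relation} between PERs $A^1,\dots,A^k$ is a
subset of $\abs{A^1}\times\dots\times\abs{A^k}$ which is \emph{saturated}, i.e.\
closed under replacing entries by equivalent ones. The \emph{diagonal} $\Delta_A$
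consists of the tuples of pairwise equivalent elements of $\abs{A}$.
\item Let $\alpha$ and $\beta$ be $k$-ary relations between the $A^j$ and between
the $B^j$. Then $\alpha\to\beta$ consists of the tuples $(f^j)_j$ with
$f^j\in\abs{A^j\to B^j}$ such that $(f^ja^j)_j\in\beta$ for all $(a^j)_j\in\alpha$.
\end{enumerate}
\end{definition}

The PER model and its parametric variants can be defined together.

\begin{definition}\label{def:models}
Let $K$ be a set of positive integers. The interpretation $\M_K$ associates to a
type $T$ with free variables among $\vec X$
\begin{itemize}
\item a PER $T(\vec A)$ for each list $\vec A$ of PERs, and
\item for each $k\geq1$ and each list $\vec\alpha$ of $k$-ary relations between
$\vec A^1,\dots,\vec A^k$, a $k$-ary relation $T[\vec\alpha]$ between
$T(\vec A^1),\dots,T(\vec A^k)$.
\end{itemize}
Variables are interpreted by projections, and function types by the operations
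$\to$ above. For the quantifier, call $e\in\pca$ \emph{admissible} if
$(e,\dots,e)\in T[\Delta_{\vec A},\beta]$ for all $k\in K$ and all $k$-ary
relations $\beta$. Then
\begin{itemize}
\item $e\sim e'$ in $(\forall Y.T)(\vec A)$ iff $e$ and $e'$ are admissible and
$e\sim e'$ in $T(\vec A,B)$ for all PERs $B$;
\item $(e^j)_j\in(\forall Y.T)[\vec\alpha]$ iff
$e^j\in\abs{(\forall Y.T)(\vec A^j)}$ for all $j$, and
$(e^j)_j\in T[\vec\alpha,\beta]$ for all $k$-ary relations $\beta$.
\end{itemize}
We say that $\M_K$ is \emph{$k$-parametric} if
$T[\Delta_{\vec A}]=\Delta_{T(\vec A)}$ holds for the $k$-ary diagonals, for all
$T$ and $\vec A$. \emph{Parametric} means $2$-parametric.
\end{definition}

For $K=\varnothing$ admissibility is vacuous, and $\M_\varnothing$ is the
\emph{PER model}. The model of~\cite{bfss} is $\M_{\{2\}}$. Observe that in a
$k$-parametric model every element of a closed type is related to itself by the
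$k$-ary relation of that type.

The following lemma is standard. We recall its proof in
Appendix~\ref{sec:standard}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item $\M_K$ is $k$-parametric for all $k\in K$.
\item The interpretation of types commutes with substitution, on PERs and on
relations.
\item $\M_K$ is a model of System~F.
\end{enumerate}
\end{lemma}

By (ii) we may treat a type with free variables as an operation on PERs and on
relations, and compose such operations. \emph{Up to the end of
Section~\ref{sec:ballots} we work in $\M_K$ for an arbitrary $K$.} A reader who is
only interested in the PER model can skip all verifications of admissibility.

\begin{remark}\label{rem:admissible}
A block of quantifiers $\forall\vec Y$ can be handled in one step, by quantifying
over lists of PERs and lists of relations. This follows by induction on its length,
since diagonals are among the relations.

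Moreover, admissibility is automatic for a type
$\forall\vec Y.\,S_1\to\dots\to S_r\to Z$ if the free variable $Z$ is interpreted
by a PER with at most one class. Indeed, the diagonal of such a PER is the full
product of the domains, and $\alpha\to\beta$ is the full product whenever $\beta$
is.
\end{remark}

\subsection{Negations and sums}

We use the usual encodings
\begin{gather*}
\bot=\forall Z.Z,\qquad\neg X=X\to\bot,\qquad\Bool=\forall Z.\,Z\to Z\to Z,\\
X_1+\dots+X_r=\forall Z.\,(X_1\to Z)\to\dots\to(X_r\to Z)\to Z.
\end{gather*}
The elements $\true$ and $\false$ of $\Bool$ are neither equivalent nor related.
To see this, instantiate $Z$ by the discrete PER on the numerals $1,2$ with its
diagonal, and apply both elements to $1$ and $2$.

\begin{lemma}\label{lem:neg}
\begin{enumerate}
\item We have $(\zero\to B)=\one$, and $A\to B$ is inhabited iff $A$ is empty or
$B$ is inhabited.
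\item $\neg A=\one$ if $A$ is empty, and $\neg A=\zero$ otherwise.
\item For every relation $\alpha$ between $A^1,\dots,A^k$, the relation
$\neg[\alpha]$ is the full product $\prod_j\abs{\neg A^j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear, using constant functions. The second follows since
$\bot$ is interpreted by $\zero$. For the third, the product is empty unless all
$A^j$ are empty. In that case $\alpha$ is empty and imposes no condition.
\end{proof}

For sums of length $r$ we define
\[
\inj_i=\lambda af_1\dots f_r.\,f_ia,\qquad l_i=\lambda a.\langle i,a\rangle,\qquad
\out=\lambda w.\,w\,l_1\dots l_r.
\]
We call $\mathsf{p}_1(\out\,w)$ the \emph{tag} of $w$. It depends only on the code
$w$, and not on the PERs in whose sum $w$ is considered.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item If $a\in\abs{A_i}$ then $\inj_ia\in\abs{A_1+\dots+A_r}$. If
$(a^j)_j\in\alpha_i$, then $(\inj_ia^j)_j$ lies in the relation
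$\alpha_1+\dots+\alpha_r$ associated to the sum type.
\item If $w\in\abs{A_1+\dots+A_r}$, then $\out\,w=\langle i,a\rangle$ for some $i$
and some $a\in\abs{A_i}$.
\item The entries of a tuple in $\alpha_1+\dots+\alpha_r$ all have the same tag.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} Equivalent functions $f_i$ take equivalent values at $a$, and
related ones take related values at the $a^j$. Admissibility is the case where
$\alpha_i$ is a diagonal.

\emph{Ad (ii).} Let $Z$ be the PER with domain
$\{\langle i,a\rangle\mid a\in\abs{A_i}\}$, in which two pairs are equivalent iff
their first entries agree. Then $l_i\in\abs{A_i\to Z}$ for all $i$, whence
$\out\,w\in\abs{Z}$.

\emph{Ad (iii).} Form this PER in each component, and let $\zeta$ relate the tuples
of pairs with equal first entries. Then $(l_i,\dots,l_i)\in\alpha_i\to\zeta$ for
all $i$. Hence $\out$ sends related elements into $\zeta$.
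\end{proof}

In particular, a sum is inhabited iff one of its summands is.

\section{Ballots}\label{sec:ballots}

\subsection{Definition and basic properties}

Let $1\leq m<n$.

\begin{definition}
For type variables $\vec G=G_1,\dots,G_n$ and $X$, $Z$ we define
\begin{align*}
\Few_m(\vec G)&=\neg\sum_{i_0<\dots<i_m}\neg(G_{i_0}\to\dots\to G_{i_m}\to\bot),\\
C(X,Z)&=\forall\vec G.\;\Few_m(\vec G)\to(\neg G_1\to X)\to\dots\to(\neg G_n\to X)\to Z,\\
V^n_m(X)&=\forall Z.\;C(X,Z)\to Z.
\end{align*}
We call $V^n_m(X)$ a \emph{ballot type}.
\end{definition}

By Lemmas~\ref{lem:neg} and~\ref{lem:sum}, $\Few_m(\vec G)$ is $\one$ if at most
$m$ of the PERs $G_i$ are inhabited, and $\zero$ otherwise. Being a negation, it
always carries the full relation.

For $F\subseteq\{1,\dots,n\}$ with at most $m$ elements, let $\vec G_F$ be the list
with $G_i=\one$ for $i\in F$ and $G_i=\zero$ otherwise. For this list and any PER
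$U$ we have
\begin{equation}\label{eq:gf}
\Few_m(\vec G_F)=\one,\qquad
(\neg G_i\to U)=\begin{cases}\one&\text{if }i\in F,\\ \one\to U&\text{if }i\notin F.\end{cases}
\end{equation}

\begin{definition}
Let $U$ be a PER. A \emph{vote} for $U$ is an element of $\abs{\one\to U}$. An
\emph{$m$-ballot} for $U$ is a list $\vec t=t_1,\dots,t_n$ of elements of $\pca$ of
which all but at most $m$ are votes for $U$. We put
\[
\pack=\lambda t_1\dots t_nc.\;c\star t_1\dots t_n,\qquad
\tup=\lambda zt_1\dots t_n.\langle t_1,\dots,t_n\rangle,\qquad
\open=\lambda p.\;p\,\tup.
\]
A \emph{package} of $V^n_m(U)$ is an element $\pack\,\vec t$, where $\vec t$ is an
$m$-ballot for $U$. We abbreviate $\pack\,(\const\,u)\dots(\const\,u)$ by $[u]$.
This is a package for every $u\in\abs{U}$.
\end{definition}

\begin{lemma}\label{lem:packages}
\begin{enumerate}
\item Packages are elements of $\abs{V^n_m(U)}$.
\item Any two packages are equivalent in $V^n_m(U)$.
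\item If $p\in\abs{V^n_m(U)}$, then $\open\,p=\langle t_1,\dots,t_n\rangle$ for an
$m$-ballot $\vec t$ for $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} Let $\vec t$ be an $m$-ballot, and let $F$ be the set of positions
at which it does not contain a vote. If $c\sim c'$ in $C(U,Z)$, then instantiating
at $\vec G_F$ gives $c\star\vec t\sim_Zc'\star\vec t$ by~\eqref{eq:gf}.

For admissibility let $(c^j)_j\in C[\Delta_U,\zeta]$. We instantiate at $\vec G_F$
in every component, with empty relations. The tuple $(\star,\dots,\star)$ is
related at $\Few_m$. The tuple $(t_i,\dots,t_i)$ lies in
$\neg[\varnothing]\to\Delta_U$, because the domain is empty for $i\in F$ and $t_i$
is a vote for $i\notin F$. Hence $(c^j\star\vec t\,)_j\in\zeta$.

\emph{Ad (ii).} Suppose that two $m$-ballots $\vec t$ and $\vec t'$ agree outside a
set $F$ of at most $m$ positions, and consist of votes outside $F$. Their entries
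are then equivalent in the PERs~\eqref{eq:gf}. Thus
$c\star\vec t\sim_Zc'\star\vec t'$ for all $c\sim c'$ in $C(U,Z)$, and the two
packages are equivalent.

Every ballot contains a vote, since $m<n$. By one step of the above kind we can
therefore replace any ballot by a list consisting only of votes. Since $m\geq1$,
any two such lists are connected by $n$ further steps, each of which changes one
position.

\emph{Ad (iii).} Let $Z$ be the PER whose domain is the set of all
$\langle t_1,\dots,t_n\rangle$ with $\vec t$ an $m$-ballot for $U$, and in which
all these elements are equivalent. We claim that $\tup\in\abs{C(U,Z)}$. If
$\Few_m(\vec G)$ is inhabited, then $\neg G_i=\one$ for all but at most $m$
positions, so every list of arguments of the required types is an $m$-ballot.
Admissibility holds by Remark~\ref{rem:admissible}. This proves the claim, and it
follows that $p\,\tup\in\abs{Z}$.
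\end{proof}

\subsection{Relations between packages}

Although all packages are equivalent, the relation on a ballot type still detects
whether the underlying relation is inhabited, provided that $n$ is large enough.

\begin{lemma}\label{lem:relations}
Let $\rho$ be a $k$-ary relation between $U^1,\dots,U^k$.
\begin{enumerate}
\item If $\rho$ is inhabited and $p^j$ is a package of $V^n_m(U^j)$ for each $j$,
then $(p^j)_j\in V^n_m[\rho]$.
\item If $\rho$ is empty and $km<n$, then $V^n_m[\rho]$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} Choose $(u^j)_j\in\rho$. By Lemma~\ref{lem:packages}(ii) and
saturation we may assume that $p^j=[u^j]$. Let $(c^j)_j\in C[\rho,\zeta]$, and
instantiate at $\vec G_\varnothing$ in every component. The tuple
$(\star,\dots,\star)$ is related at $\Few_m$, and
$(\const\,u^j)_j\in\neg[\varnothing]\to\rho$. Hence $(p^jc^j)_j\in\zeta$.

\emph{Ad (ii).} Let $\zeta$ be the empty relation between $k$ copies of $\one$, and
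let $c=\lambda zt_1\dots t_n.\star$. Then $c\in\abs{C(U^j,\one)}$ for all $j$,
using Remark~\ref{rem:admissible}. We claim that $(c,\dots,c)\in C[\rho,\zeta]$.

Let $\vec\gamma$ be relations between $\vec G^1,\dots,\vec G^k$. It suffices to
show that there are no related lists of arguments for $c$. If there is a related
tuple at $\Few_m$, then for each $j$ at most $m$ of the $G^j_i$ are inhabited. As
$km<n$, there is a position $i$ at which $G^1_i,\dots,G^k_i$ are all empty. Then
$\neg[\gamma_i]$ is inhabited by Lemma~\ref{lem:neg}, and so
$\neg[\gamma_i]\to\rho$ is empty. This proves the claim.

A tuple $(p^j)_j\in V^n_m[\rho]$ would now give $(p^jc)_j\in\zeta$, which is
impossible.
\end{proof}

\subsection{Primality}

Let $n\geq3$. Our version of formula~\eqref{eq:idea} is the type
\[
H^n(X)=\forall Y.\;V^n_1(U(Y,X)),\qquad\text{where}\quad U(Y,X)=Y+(Y\to X).
\]
The next two lemmas describe its behavior on codes and on relations.

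\begin{lemma}\label{lem:prime}
There is an element $e_n\in\pca$ such that $e_nh$ is a package of $V^n_2(A)$ for
every PER $A$ and every $h\in\abs{H^n(A)}$. In particular,
$e_n\in\abs{H^n(A)\to V^n_2(A)}$ for all $A$.
\end{lemma}
\begin{proof}
We put
\[
s=\lambda tz.\;\mathsf{p}_2(\out\,(t\star))\,\star,\qquad
e_n=\lambda h.\;\pack\,\bigl(s\,(\mathsf{p}_1(\open\,h))\bigr)\dots
\bigl(s\,(\mathsf{p}_n(\open\,h))\bigr).
\]
Let $h\in\abs{H^n(A)}$. By Lemma~\ref{lem:packages}(iii) we have
$\open\,h=\langle t_1,\dots,t_n\rangle$, and this \emph{one} list is a $1$-ballot
for $U(B,A)$ for \emph{every} PER $B$. Hence, with at most two exceptions, the $t_i$
are votes both for $U(\zero,A)$ and for $U(\one,A)$.

Consider such a $t_i$, and apply Lemma~\ref{lem:sum}(ii) to $t_i\star$ twice. The
case $B=\zero$ shows that $\out\,(t_i\star)=\langle2,f\rangle$ for some $f$. The
case $B=\one$ then shows that $f\in\abs{\one\to A}$. Thus $s\,t_i$ is a constant
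function with value $f\star\in\abs{A}$, and so a vote for $A$.

At the exceptional positions $s\,t_i$ is still defined. Therefore
$s\,t_1,\dots,s\,t_n$ is a $2$-ballot for $A$, and $e_nh$ is a package. The last
claim follows from Lemma~\ref{lem:packages}(i) and (ii).
\end{proof}

\begin{remark}
The proof is an instance of $\exists$-primality in the sense
of~\cite[Section~3.4]{frey}. Let $\theta(B,F)$ be the set of coded lists whose
entries outside $F$ are votes for $U(B,A)$, where $F$ has at most one element.
Lemma~\ref{lem:packages}(iii) says that the predicate
$B\mapsto\abs{V^n_1(U(B,A))}$ entails $\exists F.\,\theta(B,F)$ in the
realizability tripos. An element $h$ of $H^n(A)$ gives a singleton predicate below
the former. By primality we obtain a choice $B\mapsto F(B)$ together with a single
realizer of all the $\theta(B,F(B))$. The proof compares $F(\zero)$ with $F(\one)$.
\end{remark}

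\begin{lemma}\label{lem:related}
Let $A^1,\dots,A^k$ be inhabited PERs. Then $H^n[\alpha]$ is inhabited for every
relation $\alpha$ between them, including the empty one.
\end{lemma}
\begin{proof}
Choose $a^j\in\abs{A^j}$, and put $w^j=\inj_2(\const\,a^j)$. For every PER $B$ we
have $w^j\in\abs{U(B,A^j)}$, so that $[w^j]$ is a package of $V^n_1(U(B,A^j))$.

Let $\beta$ be any $k$-ary relation. We claim that $U[\beta,\alpha]$ is inhabited.
If $\beta$ contains a tuple $(b^j)_j$, then $U[\beta,\alpha]$ contains
$(\inj_1b^j)_j$. If $\beta$ is empty, then $(\const\,a^j)_j\in\beta\to\alpha$
vacuously, and $U[\beta,\alpha]$ contains $(w^j)_j$. By
Lemma~\ref{lem:relations}(i) we conclude that
\[
([w^j])_j\in V^n_1[U[\beta,\alpha]]\qquad\text{for all }\beta.
\]
This argument works for any arity. Applied to the diagonals of $A^j$, it shows
that $[w^j]$ is admissible. Hence $[w^j]\in\abs{H^n(A^j)}$, and
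$([w^j])_j\in H^n[\alpha]$.
\end{proof}

\section{Failure of parametricity}\label{sec:failure}

\subsection{Arbitrary partial combinatory algebras}

\begin{theorem}\label{theo:main}
Let $\pca$ be a non-trivial pca, let $k\geq1$ and $n=2k+1$, and consider the closed
type
\[
\tau_k=\forall X.\;H^n(X)\to V^n_2(X).
\]
\begin{enumerate}
\item $\tau_k$ is inhabited in the PER model.
\item In every model $\M_K$, the $k$-ary relation of $\tau_k$ is empty.
\end{enumerate}
Thus the PER model over $\pca$ is not $k$-parametric for any $k\geq1$. In
particular, it is not parametric.
\end{theorem}
\begin{proof}
\emph{Ad (i).} By Lemma~\ref{lem:prime}, the element $e_n$ lies in the
intersection that interprets $\tau_k$.

\emph{Ad (ii).} Let $\alpha$ be the empty relation between $k$ copies of $\one$.
Then $H^n[\alpha]$ is inhabited by Lemma~\ref{lem:related}. On the other hand,
$V^n_2[\alpha]$ is empty by Lemma~\ref{lem:relations}(ii), since $2k<n$. Hence
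$H^n[\alpha]\to V^n_2[\alpha]$ is empty, and so is the relation of $\tau_k$.

If the PER model were $k$-parametric, this relation would contain
$(e_n,\dots,e_n)$.
\end{proof}

The failure can be seen in equations between closed terms.

\begin{corollary}\label{cor:theories}
Over every non-trivial pca, the equational theories of the PER model and of the
parametric model $\M_{\{2\}}$ are incomparable.
\end{corollary}
\begin{proof}
For a closed type $T$, the equation $\lambda x^T.\true=\lambda x^T.\false$ holds in
either model iff $T$ is empty in that model. The type $\tau_2$ is inhabited in
$\M_\varnothing$. It is empty in $\M_{\{2\}}$, since there its diagonal is empty by
Theorem~\ref{theo:main}(ii) and Lemma~\ref{lem:standard}(i). So the equation for
$T=\tau_2$ holds only in the second model, and the equation for $T=\neg\tau_2$
holds only in the first.
\end{proof}

\subsection{An emptiness test}

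In Theorem~\ref{theo:main} all outputs of the offending function are equivalent.
Over $\kone$ we can do better, and obtain different Booleans from related inputs.
In this subsection and the next we work in the PER model over $\kone$, and we write
$V$ for $V^4_1$.

\begin{definition}
We define the types
\begin{align*}
D(Q)&=\neg Q+\neg\neg Q,\\
S(P,Q)&=(\neg P\to\neg Q)+(\neg P\to\neg\neg Q),\\
\KP(P)&=\forall Q.\;(\neg P\to D(Q))\to V(S(P,Q)).
\end{align*}
\end{definition}

The last type is an instance of the Kreisel--Putnam axiom, with its conclusion
hidden in a ballot type. Put $w_i=\inj_i(\const\,\star)$ for $i=1,2$, and choose
numbers $h_0,h_1$ such that
\[
h_0f=[w_i]\quad\text{whenever $f\star$ has tag }i\in\{1,2\},\qquad
h_1f=[w_1]\quad\text{for all }f.
\]
Let $\pi$ be the only relation between $\zero$ and $\one$, which is the graph of
the map $\zero\to\one$.

\begin{lemma}\label{lem:kp}
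\begin{enumerate}
\item $h_0\in\abs{\KP(\zero)}$ and $h_1\in\abs{\KP(\one)}$.
\item $(h_0,h_1)\in\KP[\pi]$ and $(h_1,h_0)\in\KP[\neg[\pi]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} Let $f\in\abs{\one\to D(Q)}$, and let $i$ be the tag of $f\star$.
The $i$-th summand of $D(Q)$ is an inhabited negation, hence equal to $\one$. So
$w_i\in\abs{S(\zero,Q)}$, and $h_0f$ is a package. Both summands of $S(\one,Q)$ are
$\one$, so $h_1f$ is a package of $V(S(\one,Q))$ for every $f$. Since all packages
are equivalent, both functions respect equivalence.

\emph{Ad (ii).} Let $\beta$ be a relation between $Q^1$ and $Q^2$, and let
$f^1,f^2$ be related arguments. Let $i$ be the tag of $f^1\star$. The number
$\const\,\star$ belongs to the $i$-th summands of $S(\zero,Q^1)$ and of
$S(\one,Q^2)$. The pair $(\const\,\star,\const\,\star)$ is vacuously related there,
because $\neg[\pi]$ is a relation between $\one$ and $\zero$. Hence
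$(w_i,w_i)\in S[\pi,\beta]$. By Lemma~\ref{lem:relations}(i) the packages $h_0f^1$
and $h_1f^2$ are related.

The second claim is the first one with the components exchanged.
\end{proof}

\begin{theorem}\label{theo:test}
In the PER model over $\kone$, the type
\[
\delta=\forall P.\;\KP(P)\to\KP(\neg P)\to\Bool
\]
has an element $d$ such that, for all PERs $P$, all $h\in\abs{\KP(P)}$ and all
$h'\in\abs{\KP(\neg P)}$,
\[
d\,h\,h'=\begin{cases}\true&\text{if $P$ is empty,}\\ \false&\text{otherwise.}\end{cases}
\]
This element does not preserve the graph of the map $\zero\to\one$.
\end{theorem}
\begin{proof}
For numbers $h$ and $f$ we define $\kappa_h(f)$ by the following procedure. First
compute $\open\,(hf)=\langle t_1,\dots,t_4\rangle$. Then run the computations of
the tags of $t_1\star,\dots,t_4\star$ in parallel. As soon as two of them have
returned the same value in $\{1,2\}$, return this value. By the recursion theorem
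we can compute from $h$ a number $f_h$ such that
\[
f_h\,a\simeq\inj_{3-\kappa_h(f_h)}\,\star\qquad\text{for all }a,
\]
where $\simeq$ is Kleene equality. We claim that for $h\in\abs{\KP(P)}$,
\begin{equation}\label{eq:halts}
\kappa_h(f_h)\text{ is defined}\quad\text{iff}\quad P\text{ is inhabited}.
\end{equation}

Suppose that $P$ is inhabited. Then every number lies in $\abs{\neg P\to D(Q)}$,
for any $Q$. By Lemma~\ref{lem:packages}(iii), at least three of the $t_l$ are
votes for $S(P,Q)$. Their tags are defined and lie in $\{1,2\}$, so two of them
agree, and the procedure halts.

Suppose that $P$ is empty and that $\kappa_h(f_h)=i$. Choose $Q\in\{\zero,\one\}$
such that the summand of $D(Q)$ with index $3-i$ is $\one$. Then
$f_h\in\abs{\neg P\to D(Q)}$, so again at least three of the $t_l$ are votes for
$S(P,Q)$. The $i$-th summand of $S(P,Q)$ is $\one\to\zero$, which is empty. Hence
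$t_l\star$ has tag $3-i$ whenever $t_l$ is a vote. Among any two of the $t_l$ there
is a vote, so the procedure cannot return $i$. This contradiction
proves~\eqref{eq:halts}.

Now let $d\,h\,h'$ run $\kappa_h(f_h)$ and $\kappa_{h'}(f_{h'})$ in parallel, and
return $\false$ if the first halts and $\true$ if the second does. Exactly one of
$P$ and $\neg P$ is inhabited. By~\eqref{eq:halts} exactly one computation halts,
and the result is as claimed. It depends only on $P$, whence $d\in\abs{\delta}$.

Finally, the arguments in $d\,h_0\,h_1=\true$ and $d\,h_1\,h_0=\false$ are related
along $\pi$ by Lemma~\ref{lem:kp}, and the results are not.
\end{proof}

In terms of abstract data types, we have two implementations that are related by
a simulation, and a client in the model that distinguishes them.

\subsection{Relations in the effective topos}

In the proof of Lemma~\ref{lem:related} we decided whether a relation is empty.
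One might therefore hope to save parametricity by reading
Definition~\ref{def:models} in the internal logic of the effective topos, where
relations carry computational content. We now spell out this reading and show that
$d$ refutes it as well.

\begin{definition}
An \emph{effective relation} $\alpha$ between PERs $A^1,A^2$ assigns to each pair
$(a^1,a^2)\in\abs{A^1}\times\abs{A^2}$ a set $\alpha(a^1,a^2)\subseteq\N$ of
\emph{witnesses}, which depends only on the classes of $a^1$ and $a^2$. Types act
on effective relations as follows.
\begin{itemize}
\item A number $r$ witnesses $(f^1,f^2)$ in $\alpha\to\beta$ if
$r\langle a^1,a^2,x\rangle\in\beta(f^1a^1,f^2a^2)$ whenever $x\in\alpha(a^1,a^2)$.
\item A number $r$ witnesses $(e^1,e^2)$ in $(\forall Y.T)[\vec\alpha]$ if it does
so in $T[\vec\alpha,\beta]$ for all effective relations $\beta$.
\end{itemize}
\end{definition}

\begin{theorem}\label{theo:internal}
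The pair $(d,d)$ has no witness in the effective relation of $\delta$.
\end{theorem}
\begin{proof}
We go through the proof of Lemma~\ref{lem:kp}(ii) and keep track of witnesses. We
use three observations.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha$ is a relation between two PERs of which one is empty, then every
number witnesses every pair in $\alpha\to\beta$.
\item From $a^1,a^2$ and a witness $x$ of $(a^1,a^2)$ in $\alpha_i$ we can compute
a witness of $(\inj_ia^1,\inj_ia^2)$ in $\alpha_1+\alpha_2$. It receives two pairs
of functions with witnesses $r_1,r_2$, and returns $r_i\langle a^1,a^2,x\rangle$.
\item From $u^1,u^2$ and a witness $x$ of $(u^1,u^2)$ in $\rho$ we can compute a
witness of $([u^1],[u^2])$ in $V[\rho]$. It receives $\langle c^1,c^2,r\rangle$,
applies $r$ to $\langle\star,\star,0\rangle$, and applies the result four times in
succession to $\langle\const\,u^1,\const\,u^2,\const\,x\rangle$. To see that this
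is correct, instantiate at $\vec G_\varnothing$. Then $0$ witnesses
$(\star,\star)$ at $\Few_1$ by (a), and $\const\,x$ witnesses
$(\const\,u^1,\const\,u^2)$. By Lemma~\ref{lem:packages}(ii), the same number
witnesses every other pair of packages.
\end{enumerate}
None of these computations depends on the PERs or relations involved.

Regard $\pi$ as the only effective relation between $\zero$ and $\one$. A witness
of $(h_0,h_1)$ in $\KP[\pi]$ acts on $\langle f^1,f^2,x\rangle$ as follows. It
computes the tag $i$ of $f^1\star$. By (a), the number $0$ witnesses
$(\const\,\star,\const\,\star)$ in the $i$-th summand of $S[\pi,\beta]$, whatever
$\beta$ is. By (b) we obtain a witness of $(w_i,w_i)$, and by (c) a witness of
$(h_0f^1,h_1f^2)$. Exchanging the components gives a witness of $(h_1,h_0)$ in
$\KP[\neg[\pi]]$.

A witness of $(d,d)$ would thus yield a witness of $(\true,\false)$ at $\Bool$.
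Instantiate it at the discrete PER on $\{1,2\}$, with the relation in which only
equal elements have witnesses. We obtain a witness of $(1,2)$, which is absurd.
\end{proof}

\subsection{And for other arities?}

We return to an arbitrary non-trivial pca. The element $e_n$ becomes admissible for
small arities if we use it only at types whose relations of small arity are always
inhabited. This separates the arities.

\begin{theorem}\label{theo:arities}
Let $k\geq1$ and $K\subseteq\{1,\dots,k\}$. Then $\M_K$ is not
$(k+1)$-parametric. In particular:
\begin{enumerate}
\item $\M_{\{1,\dots,k\}}$ is $l$-parametric iff $l\leq k$.
\item The parametric model $\M_{\{2\}}$ is not $3$-parametric.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=2k+3$ and $\vec P=P_1,\dots,P_{k+1}$, and put
\[
E=\neg P_1+\dots+\neg P_{k+1},\qquad
\sigma=\forall\vec P.\;\Few_1(\vec P)\to H^n(E)\to V^n_2(E).
\]
We show that $\sigma$ is inhabited in $\M_K$, and that its $(k+1)$-ary relation is
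empty.

By Lemma~\ref{lem:prime}, $\const\,e_n$ belongs to the body of $\sigma$ for all
PERs $\vec P$. For admissibility, let $l\in K$, and let $\vec\pi$ be $l$-ary
relations between $\vec P^1,\dots,\vec P^l$. Suppose that related arguments are
given. Then $\Few_1(\vec P^j)$ is inhabited for each $j$, so in each component at
most one of the $k+1$ PERs is inhabited. Since $l\leq k$, there is an $i$ such that
$P^1_i,\dots,P^l_i$ are all empty. By Lemmas~\ref{lem:neg} and~\ref{lem:sum}(i),
$E[\vec\pi]$ contains $(\inj_i\star,\dots,\inj_i\star)$. The outputs of $e_n$ are
packages, so they are related by Lemma~\ref{lem:relations}(i). Thus
$\const\,e_n\in\abs{\sigma}$.

Now consider $k+1$ components, with $P^j_i=\one$ if $i=j$ and $P^j_i=\zero$
otherwise, and let all the relations $\vec\pi$ be empty. Each $\Few_1(\vec P^j)$ is
$\one$, so $\Few_1[\vec\pi]$ is inhabited. Each $E(\vec P^j)$ is inhabited since
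$k\geq1$, so $H^n[E[\vec\pi]]$ is inhabited by Lemma~\ref{lem:related}.

On the other hand, $E[\vec\pi]$ is empty. Indeed, the entries of a related tuple
would have a common tag $i$ by Lemma~\ref{lem:sum}(iii). This contradicts
Lemma~\ref{lem:sum}(ii), as the $i$-th summand is empty in the $i$-th component.
Since $2(k+1)<n$, Lemma~\ref{lem:relations}(ii) shows that $V^n_2[E[\vec\pi]]$ is
empty. Hence the $(k+1)$-ary relation of $\sigma$ is empty, which proves the first
claim.

For (i), the model is $l$-parametric for $l\leq k$ by Lemma~\ref{lem:standard}(i).
For $l>k$ we apply the first claim with $l-1$ in place of $k$. Statement (ii) is the
case $k=2$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The standard properties of the models}\label{sec:standard}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
An induction on types shows that all the sets $T[\vec\alpha]$ are saturated.

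\emph{Ad (i).} We use induction on $T$. For function types we have
$\Delta_A\to\Delta_B=\Delta_{A\to B}$ by the definition of $A\to B$. For
$\forall Y.T$, suppose that $(e^j)_j$ is related. Taking $\beta=\Delta_B$ and using
the induction hypothesis, we see that the $e^j$ are equivalent in every
$T(\vec A,B)$, hence in $(\forall Y.T)(\vec A)$. Conversely, suppose that they are
equivalent. Then $(e^1,\dots,e^1)$ is related by admissibility, and $(e^j)_j$ is
related by saturation.

\emph{Ad (ii).} We use induction on the type into which a type $S$ is substituted.
The only point to check is admissibility in the case of a quantifier. On one side
it refers to $S[\Delta_{\vec A}]$, and on the other to $\Delta_{S(\vec A)}$. These
agree for the arities in $K$ by (i).

\emph{Ad (iii).} A term is interpreted by erasing its types and reading $\lambda$
as abstraction in $\pca$. By induction on typing derivations one shows
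simultaneously that it sends equivalent environments to equivalent values, and
related environments to related values. For the introduction of $\forall$,
admissibility follows from the second statement and (i). For its elimination one
uses (ii). The $\beta$- and $\eta$-laws follow from the defining property of
abstraction and the definition of $A\to B$.
\end{proof}

\subsection{Questions that remain}

All our counterexamples contain nested quantifiers. They leave open whether the PER
model over $\kone$ is parametric at types $\forall\vec X.T$ with $T$
quantifier-free. We also do not decide whether its elements of definable types are
dinatural in the sense of~\cite{bfss,frr}.

Theorems~\ref{theo:test} and~\ref{theo:internal} use parallel evaluation and the
recursion theorem. I do not know whether they have analogues over sequential pcas,
such as the term models of the untyped $\lambda$-calculus. Over those pcas,
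Theorem~\ref{theo:main} refutes parametricity in its usual form, but not its
reading in the internal logic of the realizability topos.

\end{document}
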